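\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HS}{\mathscr{L}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}

\title{A short proof of well-posedness for doubly nonlinear\\
stochastic PDEs of divergence type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scarpa's well-posedness theorem for
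$dX_t-\Div\gamma(\nabla X_t)\,dt+\beta(X_t)\,dt\ni B(t,X_t)\,dW_t$, where
$\gamma$ is a maximal monotone graph of Leray--Lions type and $\beta$ is an
everywhere defined maximal monotone graph of arbitrary growth. We use a single
approximation, and apply It\^o's formula only to the approximated equations, in
its classical form. An elementary deterministic inequality gives the convergence
of the approximations, the identification of both nonlinear terms, uniqueness,
and continuity of the paths. The proof needs no symmetry of $\beta$, no
potential for $\gamma$ and no regularity of the domain.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{gather}
  \label{eq}
  dX_t-\Div\gamma(\nabla X_t)\,dt+\beta(X_t)\,dt\ni B(t,X_t)\,dW_t
  \quad\text{in } D\times(0,T),\\
  \label{bc}
  X(0)=X_0\quad\text{in } D,\qquad X=0\quad\text{on }\partial D\times(0,T),
\end{gather}
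on a bounded open set $D\subset\R^d$. The graph $\gamma$ is maximal monotone and
satisfies the Leray--Lions conditions, $\beta$ is a maximal monotone graph
defined on all of $\R$, $W$ is a cylindrical Wiener process, and $B$ is
Lipschitz continuous with Hilbert--Schmidt values. Scarpa \cite{S} proved
existence, uniqueness and continuous dependence for \eqref{eq}--\eqref{bc}. Our
purpose is to give a simpler proof of all these statements.

The obstacle is the growth of $\beta$. The reaction term is only known to be
integrable, so the solution is not an admissible test function and the
variational theory of Pardoux \cite{Par} and Krylov and Rozovskii \cite{KR} does
not apply. Multivalued versions of that theory, such as \cite{FHL}, also assume
polynomial growth. When $\gamma$ is linear, reaction terms of arbitrary growth
were treated by Barbu \cite{Barbu} and by Marinelli and Scarpa \cite{MSvar}; see
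\cite{M1,M2} for more recent work on the semilinear equation.

For nonlinear $\gamma$, the closest works are \cite{S} and the later note of
Marinelli and Scarpa \cite{MSnote}. Both regularize the noise as well as the
drift, pass to the limit along subsequences that depend on $\omega$, and then
restore measurability. The note obtains continuous paths for multivalued
$\gamma$. It also removes the growth conditions on $\gamma$, an extension that we
do not address. A shorter route, through weak limits in expectation, is taken in
\cite[\S3.7]{S} and, for $\beta=0$, in \cite{MSdiv}, but it gives only a weaker
form of the theorem, with no pathwise bound in $L^2(D)$. All these proofs rest on
a generalized It\^o formula with integrable drift. That formula is obtained by
elliptic smoothing and Jensen's inequality for sub-Markovian operators, and
requires the convex potentials to grow at comparable rates in opposite
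directions.

We never compute the energy of the limit. With additive noise, the difference of
two approximated solutions solves an equation with no stochastic term. We test it
with a \emph{bounded} increasing function of that difference, so that an $L^1$
bound on the reaction term is enough. The resulting inequality has two
nonnegative terms. The first shows that the approximations are a Cauchy sequence,
and the second identifies the flux. The estimates in $L^2(D)$ are proved for the
approximations and pass to the limit by Fatou's lemma. This removes the
generalized It\^o formula, the second passage to the limit, the pathwise
compactness argument and the measurability problem.

The individual devices are classical. Bounded test functions for monotone terms
in $L^1$ go back to Brezis and Strauss \cite{BS}, and truncated differences were
used to identify nonlinear fluxes by Boccardo and Murat \cite{BM}. Sapountzoglou
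and Zimmermann \cite{SZ} combine truncations with the cancellation of additive
noise for the stochastic $p$-Laplace equation with $L^1$ initial data. The
convexity argument in Appendix~\ref{app} is of the type used by Alt and Luckhaus
\cite{AL}. The comparison of two Yosida approximations is modelled on the Hilbert
space argument in \cite[Ch.~III]{B}, and the double limit in
Section~\ref{sec:id} comes from Brezis, Crandall and Pazy \cite{BCP}. Our
contribution is to combine them into a direct proof for \eqref{eq}.

Section~\ref{sec:set} contains the assumptions and the four theorems. For
additive noise, existence is proved in Section~\ref{sec:ex}, and uniqueness and
continuous dependence in Section~\ref{sec:dep}. Section~\ref{sec:mult} treats
multiplicative noise by the usual contraction argument. The deterministic
inequality is proved in Appendix~\ref{app}.

\section{Setting and main results}
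\label{sec:set}

Fix $T>0$, a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$
satisfying the usual conditions, and a cylindrical Wiener process $W$ on a
separable Hilbert space $U$. Let $D\subset\R^d$ be bounded and open, and set
\[
  Q:=(0,T)\times D,\qquad \Sigma:=\Omega\times Q.
\]
Integrals over subsets of $\Sigma$ are taken with respect to
$\P\otimes dt\otimes dx$. Let $p\in[2,\infty)$, $q:=p/(p-1)$, and
\[
  H:=L^2(D),\qquad V:=W^{1,p}_0(D),\qquad V_0:=H^k_0(D)\quad\text{with }k>1+d/2.
\]
We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of
$H$, and $\HS$ for the Hilbert--Schmidt operators from $U$ to $H$. Both $V^*$ and
$L^1(D)$ embed continuously in $V_0^*$, which is a separable Hilbert space of
distributions. In particular, an identity in $V_0^*$ is just an identity of
distributions. The divergence is bounded from $L^q(D)^d$ to $V^*$.

We assume that
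\begin{gather}
  \label{beta}
  \beta:\R\to2^{\R}\ \text{is maximal monotone},\qquad D(\beta)=\R,\qquad
  0\in\beta(0),\\
  \label{gamma}
  \gamma:\R^d\to2^{\R^d}\ \text{is maximal monotone},\qquad D(\gamma)=\R^d,
\end{gather}
and that, for some positive constants $K$, $D_1$, $D_2$,
\begin{equation}
  \label{LL}
  |b|\le D_1(1+|a|^{p-1}),\qquad b\cdot a\ge K|a|^p-D_2
  \qquad\text{for all } a\in\R^d,\ b\in\gamma(a).
\end{equation}
By \emph{data} we mean a pair $(X_0,G)$ with $X_0\in L^2(\Omega,\F_0,\P;H)$ and
$G\in L^2(\Omega\times(0,T);\HS)$ progressively measurable.

\begin{defi}
\label{def}
A \emph{solution} with data $(X_0,G)$ is a triple $(X,\eta,\xi)$, where $X$ is a
measurable $H$-valued process, such that
\begin{gather}
  \label{spaces}
  X\in L^p(\Omega\times(0,T);V),\qquad \eta\in L^q(\Sigma)^d,\qquad
  \xi\in L^1(\Sigma),\\
  \label{incl}
  \eta\in\gamma(\nabla X),\qquad \xi\in\beta(X)\qquad\text{a.e.\ in }\Sigma,
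\end{gather}
and, for each $t\in[0,T]$, almost surely,
\begin{equation}
  \label{form}
  X(t)-\int_0^t\Div\eta\,ds+\int_0^t\xi\,ds=X_0+\int_0^tG\,dW
  \qquad\text{in }V_0^*.
\end{equation}
The solution is \emph{regular} if $X$, $\eta$, $\xi$ are predictable,
$X\in L^2(\Omega;C([0,T];H))$ and $\xi X\in L^1(\Sigma)$.
\end{defi}

For a regular solution all terms in \eqref{form} are continuous in $t$, so
\eqref{form} holds for all $t$ outside a single null set. It also holds in
$L^1(D)\cap V^*$: in each of these two spaces all terms but one are known to lie,
and hence so does the remaining one.

\begin{thm}
\label{th1}
Assume \eqref{beta}--\eqref{LL}. For all data $(X_0,G)$ there is a regular
solution.
\end{thm}

\begin{thm}
\label{th2}
Assume \eqref{beta}--\eqref{LL}, and let $(X^i,\eta^i,\xi^i)$, $i=1,2$, be any
solutions with data $(X_0^i,G^i)$. Then $X^i$ has a modification in
$L^2(\Omega;C([0,T];H))$, and these modifications satisfy
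\begin{equation}
  \label{dep}
  \E\sup_{s\le t}\norm{X^1(s)-X^2(s)}^2\le
  C_0\Big(\E\norm{X_0^1-X_0^2}^2+\E\int_0^t\norm{G^1-G^2}_{\HS}^2\,ds\Big)
\end{equation}
for all $t\in[0,T]$, where $C_0$ is an absolute constant. If the data coincide,
then $X^1=X^2$ and $-\Div\eta^1+\xi^1=-\Div\eta^2+\xi^2$. If in addition $\gamma$
is single-valued, then $\eta^1=\eta^2$ and $\xi^1=\xi^2$.
\end{thm}

For multiplicative noise, let $B:\Omega\times[0,T]\times H\to\HS$ be
progressively measurable, with
\begin{equation}
  \label{B}
  \norm{B(\omega,t,u)-B(\omega,t,v)}_{\HS}\le L_B\norm{u-v},\qquad
  \norm{B(\omega,t,u)}_{\HS}\le R_B(1+\norm{u})
\end{equation}
for all $\omega$, $t$, $u$, $v$. A (regular) solution of \eqref{eq}--\eqref{bc}
is a triple $(X,\eta,\xi)$, with $X$ progressively measurable, that is a
(regular) solution with data $(X_0,B(\cdot,X))$. Since $p\ge2$, conditions
\eqref{spaces} and \eqref{B} ensure that $B(\cdot,X)$ is square integrable.

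\begin{thm}
\label{th3}
Assume \eqref{beta}--\eqref{LL} and \eqref{B}. For every
$X_0\in L^2(\Omega,\F_0,\P;H)$, problem \eqref{eq}--\eqref{bc} has a regular
solution.
\end{thm}

\begin{thm}
\label{th4}
Assume \eqref{beta}--\eqref{LL} and \eqref{B}, and let $(X^i,\eta^i,\xi^i)$,
$i=1,2$, be any solutions of \eqref{eq}--\eqref{bc} with initial values
$X_0^i\in L^2(\Omega,\F_0,\P;H)$. Then $X^1$ and $X^2$ have continuous
modifications in $H$, which satisfy
\begin{equation}
  \label{depm}
  \E\sup_{t\le T}\norm{X^1(t)-X^2(t)}^2\le
  C_0e^{C_0L_B^2T}\,\E\norm{X_0^1-X_0^2}^2.
\end{equation}
If $X_0^1=X_0^2$, the uniqueness statements of Theorem~\ref{th2} hold.
\end{thm}

\begin{rmk}
These results contain the four theorems of \cite[\S2]{S}, each of which has two
versions. For single-valued $\gamma$, the solution there lies in
$L^2(\Omega;L^\infty(0,T;H))$ and has weakly continuous paths. For multivalued
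$\gamma$, it is a bounded, weakly continuous function from $[0,T]$ to
$L^2(\Omega;H)$. Solutions of both kinds satisfy Definition~\ref{def}, and a
regular solution is of both kinds. The left-hand sides of \eqref{dep} and
\eqref{depm} control the norms used in both versions. If $\beta=\partial j$ and
$j^*$ is the convex conjugate of $j$, then $j(X)+j^*(\xi)=\xi X$, so the
integrability of $j(X)+j^*(\xi)$ asserted in \cite{S} is that of $\xi X$. We do
not use the further assumptions of \cite{S} that $D$ is smooth, $j$ is even, and
$\gamma$ is a subdifferential with $0\in\gamma(0)$.
\end{rmk}

\section{Existence with additive noise}
\label{sec:ex}

In this section we prove Theorem~\ref{th1}. The data $(X_0,G)$ are fixed, and
$c$, $C$ denote positive constants that do not depend on the approximation
indices $n$, $m$, unless we say otherwise.

\subsection{The approximated problem}

We recall from \cite[Prop.~2.6]{B} that the Yosida approximations of a maximal
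monotone operator on a Hilbert space are monotone and Lipschitz continuous. On the
domain of the operator they converge pointwise to its minimal section, and are
bounded in norm by it. In particular, the minimal sections $\beta^0$ and
$\gamma^0$ are Borel functions.

Let $\beta_n:=n\big(I-(I+\beta/n)^{-1}\big)$ be the Yosida approximation of
$\beta$. Then $\beta_n(0)=0$ and
\begin{equation}
  \label{betan}
  \beta_n(r)\in\beta\big(r-\beta_n(r)/n\big),\qquad
  |\beta_n(r)|\le M_R:=\max\{|\beta^0(R)|,|\beta^0(-R)|\}\quad\text{if }|r|\le R.
\end{equation}
We regularize $\gamma$ by averaging, which preserves \eqref{LL}: let
$\gamma_n(a)$ be the mean value of $\gamma^0(a+z)$ over the ball $\{|z|<1/n\}$.

\begin{lem}
The map $\gamma_n$ is continuous and monotone, and
\begin{equation}
  \label{LLn}
  |\gamma_n(a)|\le C(1+|a|^{p-1}),\qquad \gamma_n(a)\cdot a\ge c|a|^p-C.
\end{equation}
Moreover, if $b'\in\gamma(a')$, or if $b'=\gamma_m(a')$ with $m\ge n$, then
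\begin{equation}
  \label{almost}
  (\gamma_n(a)-b')\cdot(a-a')\ge-\frac Cn\big(1+|a|^{p-1}+|a'|^{p-1}\big).
\end{equation}
\end{lem}

\begin{proof}
As the convolution of a locally bounded monotone map with a normalized indicator
function, $\gamma_n$ is continuous and monotone. Let $|z|,|z'|\le1/n$. By
\eqref{LL},
\[
  \gamma^0(a+z)\cdot a\ge K|a+z|^p-D_2-D_1(1+|a+z|^{p-1})\ge c|a|^p-C.
\]
For $b''\in\gamma(a'+z')$, the monotonicity of $\gamma$ gives
\[
  (\gamma^0(a+z)-b'')\cdot(a-a')\ge-(\gamma^0(a+z)-b'')\cdot(z-z')
  \ge-\frac2n\big(|\gamma^0(a+z)|+|b''|\big).
\]
Now use the growth bound in \eqref{LL} and average in $z$. For \eqref{almost},
either take $z'=0$, or take $b''=\gamma^0(a'+z')$ and average also over
$|z'|<1/m$.
\end{proof}

The only result on stochastic PDEs that we use is the following classical one;
see \cite{KR} or \cite[Thms.~4.2.4 and 4.2.5]{PR}.

\begin{prop}
\label{KRthm}
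Let $A:V\to V^*$ be hemicontinuous and monotone, with
$\langle Av,v\rangle\ge c\norm{v}_V^p-C$ and
$\norm{Av}_{V^*}\le C(1+\norm{v}_V^{p-1})$. For all data $(X_0,G)$ there is a
unique adapted
\[
  u\in L^2(\Omega;C([0,T];H))\cap L^p(\Omega\times(0,T);V)
\]
with $du+Au\,dt=G\,dW$ and $u(0)=X_0$. If any adapted $u$ in this space satisfies
$du+F\,dt=G\,dW$, with $F\in L^q(\Omega\times(0,T);V^*)$ progressively
measurable, then almost surely, for all $t$,
\[
  \norm{u(t)}^2+2\int_0^t\langle F,u\rangle\,ds
  =\norm{u(0)}^2+\int_0^t\norm{G}_{\HS}^2\,ds+2\int_0^t(u,G\,dW).
\]
\end{prop}

The operator $A_nv:=-\Div\gamma_n(\nabla v)+\beta_n(v)$ satisfies these
hypotheses, with constants depending on $n$. This follows from \eqref{LLn}, the
Poincar\'e inequality, and the bound
$\norm{\beta_n(v)}\le n\norm{v}\le Cn(1+\norm{v}_V^{p-1})$, where we use $p\ge2$.
Let $X_n$ be the corresponding solution, and set $\eta_n:=\gamma_n(\nabla X_n)$
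and $\xi_n:=\beta_n(X_n)$. These three processes have predictable versions, and
\begin{equation}
  \label{formn}
  X_n(t)-\int_0^t\Div\eta_n\,ds+\int_0^t\xi_n\,ds=X_0+\int_0^tG\,dW.
\end{equation}

\subsection{A priori estimates}

Let $X_n'$ be the approximated solution with other data $(X_0',G')$. Set
$Y:=X_n-X_n'$ and
\[
  I(t):=\int_0^t\langle A_nX_n-A_nX_n',Y\rangle\,ds\ge0,\qquad
  \Lambda(t):=\E\norm{X_0-X_0'}^2+\E\int_0^t\norm{G-G'}_{\HS}^2\,ds.
\]
By It\^o's formula, both $\E\sup_{s\le t}\norm{Y(s)}^2$ and $2\E I(t)$ are at
most
\[
  \Lambda(t)+2\,\E\sup_{s\le t}\Big|\int_0^s(Y,(G-G')\,dW)\Big|
  \le\frac12\,\E\sup_{s\le t}\norm{Y(s)}^2+19\Lambda(t),
\]
where we used the inequalities of Davis and Young. Hence, for an absolute
constant $C_0$,
\begin{equation}
  \label{depn}
  \E\sup_{s\le t}\norm{X_n(s)-X_n'(s)}^2+\E I(t)\le C_0\Lambda(t).
\end{equation}
Since $A_n0=0$, zero data give $X_n'=0$. In that case
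$\E I(T)=\int_\Sigma(\eta_n\cdot\nabla X_n+\xi_nX_n)$ with $\xi_nX_n\ge0$, and
\eqref{LLn} yields
\begin{equation}
  \label{bound}
  \E\sup_{t\le T}\norm{X_n(t)}^2
  +\int_\Sigma\big(|\nabla X_n|^p+|\eta_n|^q+\xi_nX_n\big)\le C.
\end{equation}
By \eqref{betan}, $|X_n|>R$ wherever $|\xi_n|>M_R$. Therefore
$\int_{\{|\xi_n|>M_R\}}|\xi_n|\le C/R$ for every $R>0$, so that
\begin{equation}
  \label{UI}
  (\xi_n)\ \text{is uniformly integrable on }\Sigma.
\end{equation}

\subsection{The Cauchy estimate}

The following deterministic lemma is proved in Appendix~\ref{app}.

\begin{lem}
\label{key}
Let $\theta\in C^\infty(\R)$ be bounded, with $\theta(0)=0$ and
$0\le\theta'\le1$, and let $\Theta(r):=\int_0^r\theta$. Suppose that
$u\in L^p(0,T;V)$, $f\in L^q(Q)^d$ and $g\in L^1(Q)$ satisfy
\begin{equation}
  \label{det}
  u(t)-\int_0^t\Div f\,ds+\int_0^tg\,ds=0\qquad\text{in $V_0^*$, for a.e.\ $t$}.
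\end{equation}
Then
\begin{equation}
  \label{ineq}
  \int_D\Theta(u(t))+\int_0^t\!\!\int_D
  \big(\theta'(u)\,f\cdot\nabla u+g\,\theta(u)\big)\le0
\end{equation}
for a.e.\ $t$, and for every $t$ if $u\in C([0,T];L^1(D))$.
\end{lem}

Except in Section~\ref{sec:cont}, we take
\begin{equation}
  \label{theta}
  \Theta(r)=\sqrt{1+r^2}-1,\qquad \theta(r)=\frac r{\sqrt{1+r^2}},\qquad
  \theta'(r)=(1+r^2)^{-3/2}.
\end{equation}
Let $m\ge n$. The noise cancels when we subtract the equations \eqref{formn}, so
\eqref{det} holds almost surely with
\[
  u=X_n-X_m,\qquad f=\eta_n-\eta_m,\qquad g=\xi_n-\xi_m.
\]
We bound the two drift terms in \eqref{ineq} from below. By \eqref{almost},
\[
  f\cdot\nabla u+\rho\ge0,\qquad\text{where }
  \rho:=\frac Cn\big(1+|\nabla X_n|^{p-1}+|\nabla X_m|^{p-1}\big).
\]
Next, set $w:=|\xi_n|+|\xi_m|$ and $\tilde u:=(X_n-\xi_n/n)-(X_m-\xi_m/m)$. By
\eqref{betan} and the monotonicity of $\beta$ we have $g\,\theta(\tilde u)\ge0$.
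Also $|\theta(u)-\theta(\tilde u)|\le\min\{2,w/n\}$. Hence
\[
  g\,\theta(u)\ge-\sigma,\qquad\text{where }\sigma:=w\min\{2,w/n\}.
\]
Since $\theta'\le1$, Lemma~\ref{key} gives, almost surely and for every $t$,
\begin{equation}
  \label{path}
  \int_D\Theta(u(t))+\int_0^t\!\!\int_D\theta'(u)\,(f\cdot\nabla u+\rho)
  \le\int_Q(\rho+\sigma).
\end{equation}
By \eqref{bound}, for every $L>0$,
\[
  \int_\Sigma(\rho+\sigma)\le\frac{C+L^2|Q|}{n}+2\int_{\{w>L\}}w.
\]
By \eqref{UI}, the last integral tends to $0$ as $L\to\infty$, uniformly in $n$
and $m$. It follows that
\[
  \eps_n:=\sup_{m\ge n}\int_\Sigma(\rho+\sigma)\longrightarrow0.
\]
Both integrands on the left of \eqref{path} are nonnegative. Thus, for $m\ge n$,
\begin{gather}
  \label{c1}
  \E\sup_{t\le T}\int_D\Theta(X_n(t)-X_m(t))\le\eps_n,\\
  \label{c2}
  \int_F\theta'(X_n-X_m)\,(f\cdot\nabla u+\rho)\le\eps_n
  \qquad\text{for every measurable }F\subset\Sigma.
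\end{gather}

\subsection{Passage to the limit}
\label{sec:lim}

For every $\delta>0$ there is $C_\delta$ such that
$|r|\le\delta+C_\delta\Theta(r)$ for all $r$. Hence \eqref{c1} shows that the
whole sequence $(X_n)$ converges in $L^1(\Omega;C([0,T];L^1(D)))$. Its limit $X$
is continuous and adapted in $L^1(D)$, hence predictable. By \eqref{bound},
\eqref{UI} and the Dunford--Pettis theorem, there is a subsequence along which
\begin{gather*}
  X_n\to X\quad\text{a.s.\ in }C([0,T];L^1(D))\text{ and a.e.\ in }\Sigma,\\
  X_n\wto X\ \text{ in }L^p(\Omega\times(0,T);V),\qquad
  \eta_n\wto\eta\ \text{ in }L^q(\Sigma)^d,\qquad
  \xi_n\wto\xi\ \text{ in }L^1(\Sigma).
\end{gather*}
From now on, $n$ and $m$ run through this subsequence. The predictable elements
form closed, hence weakly closed, subspaces, so $\eta$ and $\xi$ are predictable.

The norm of $H$, extended by $+\infty$, is lower semicontinuous on $L^1(D)$. By
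Fatou's lemma and \eqref{bound}, $\E\sup_t\norm{X(t)}^2<\infty$. So $X$ takes
values in $H$, and it is predictable in $H$ because Borel subsets of $H$ are Borel
in $L^1(D)$. Let $X'$ be the limit obtained from other data $(X_0',G')$. The same
argument, applied to \eqref{depn} along a common subsequence, gives
\begin{equation}
  \label{deplim}
  \E\sup_{s\le t}\norm{X(s)-X'(s)}^2\le C_0\Lambda(t)
  \qquad\text{for all }t\in[0,T].
\end{equation}

For fixed $t$, the map $(f,g)\mapsto\int_0^t(-\Div f+g)\,ds$ is linear and bounded
from $L^q(\Sigma)^d\times L^1(\Sigma)$ to $L^1(\Omega;V_0^*)$, hence weakly
continuous. Letting $n\to\infty$ in \eqref{formn}, we obtain \eqref{form}. All its
terms are continuous in $V_0^*$, so it holds for all $t$ outside one null set.

\subsection{Identification of the nonlinear terms}
\label{sec:id}

Since $(X_n)$ converges almost everywhere, the sets
\[
  E_R:=\Big\{\sup_n|X_n|\le R\Big\}\subset\Sigma
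\]
increase to a set of full measure as $R\to\infty$. Fix $R$ and a measurable set
$F\subset E_R$.

We begin with $\eta$. Fix $a\in\R^d$ and $b\in\gamma(a)$, and set
$a_n:=\nabla X_n-a$ and $b_n:=\eta_n-b$. On $F$ we have
$\theta'(X_n-X_m)\ge\theta'(2R)>0$. Therefore \eqref{c2}, \eqref{almost} and
\eqref{bound} give, for $m\ge n$,
\[
  \int_F(a_n-a_m)\cdot(b_n-b_m)\le\frac{\eps_n}{\theta'(2R)},\qquad
  \int_Fa_n\cdot b_n\ge-\frac{C_a}n,\qquad
  \int_Fa_m\cdot b_m\ge-\frac{C_a}m.
\]
Expanding the first product, we find
\[
  \int_F(a_n\cdot b_m+a_m\cdot b_n)\ge-\frac{2C_a}n-\frac{\eps_n}{\theta'(2R)}.
\]
Let first $m\to\infty$ and then $n\to\infty$. Each of these limits involves only
one weakly convergent factor in each product, so
\[
  \int_F(\nabla X-a)\cdot(\eta-b)\ge0.
\]
As $F$ and $R$ are arbitrary, the integrand is nonnegative a.e.\ in $\Sigma$.
Outside one null set this holds for all $(a,b)$ in a countable dense subset of the
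graph of $\gamma$, and hence for all $(a,b)$ in the graph. By maximality,
$\eta\in\gamma(\nabla X)$ a.e.

We turn to $\xi$. On $F$ we have $|\xi_n|\le M_R$ and $|X|\le R$, and both $X_n$
and $X_n-\xi_n/n$ converge to $X$ in $L^1(F)$. For $r\in\R$ and $s\in\beta(r)$,
the weak convergence of $\xi_n$ and \eqref{betan} thus give
\[
  \int_F(\xi-s)(X-r)=\lim_{n\to\infty}\int_F(\xi_n-s)(X_n-\xi_n/n-r)\ge0.
\]
As before, $\xi\in\beta(X)$ a.e.; in particular $\xi X\ge0$. For the same reason,
$\int_{E_R}\xi X=\lim_n\int_{E_R}\xi_nX_n\le C$, with $C$ as in \eqref{bound}.
Letting $R\to\infty$ gives $\xi X\in L^1(\Sigma)$.

\subsection{Continuity of the paths}
\label{sec:cont}

The paths of $X$ are bounded in $H$ and continuous in $L^1(D)$, hence weakly
continuous in $H$, which is the continuity stated in \cite{S}. We now show that
they are strongly continuous.

Take an orthonormal basis of $H$ consisting of functions in $C_c^\infty(D)$, and
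let $P_\ell$ be the projection onto the span of its first $\ell$ elements. By
\eqref{deplim}, the processes constructed from $(P_\ell X_0,P_\ell G)$ converge to
$X$ along a subsequence, uniformly in $t$ in the norm of $H$, almost surely. So it
suffices to consider such data, for which $Z:=X_0+\int_0^\cdot G\,dW$ has paths in
$C([0,T];V_0)$.

Fix $\omega$ outside a null set. Then $u:=X-Z$ belongs to
$L^p(0,T;V)\cap C([0,T];L^1(D))$ and satisfies \eqref{det} with $f=\eta$ and
$g=\xi$. Let $R>\norm{Z}_{L^\infty(Q)}$, and apply Lemma~\ref{key} with a function
$\theta$ such that $\theta'\in C_c^\infty(\{|r|>R\})$. Where $|u|>R$, the
functions $u$ and $X$ have the same sign, so $\xi\,\theta(u)\ge0$ a.e. Letting
$\theta'$ increase to the indicator function of $\{|r|>R\}$, we get
\[
  \frac12\sup_{t\le T}\norm{u(t)-\tau_R(u(t))}^2
  \le\int_{Q\cap\{|u|>R\}}|\eta|\,|\nabla u|,
  \qquad \tau_R(r):=\max\{-R,\min\{r,R\}\}.
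\]
The right-hand side tends to $0$ as $R\to\infty$. Each $\tau_R(u)$ is bounded and
continuous in $L^1(D)$, hence continuous in $H$. Therefore $u$ and $X$ are
continuous in $H$, and Theorem~\ref{th1} is proved.

\section{Continuous dependence with additive noise}
\label{sec:dep}

We prove Theorem~\ref{th2}, starting with uniqueness. Let $(X^i,\eta^i,\xi^i)$,
$i=1,2$, be solutions with the same data, and set $u:=X^1-X^2$,
$f:=\eta^1-\eta^2$ and $g:=\xi^1-\xi^2$. By \eqref{form},
\begin{equation}
  \label{diff}
  u(t)=\int_0^t(\Div f-g)\,ds\qquad\text{almost surely, for each }t.
\end{equation}
By Fubini's theorem, almost every path satisfies \eqref{det}. With $\theta$ as in
\eqref{theta}, monotonicity gives $f\cdot\nabla u\ge0$ and $g\,\theta(u)\ge0$, so
Lemma~\ref{key} shows that $u=0$ a.e.\ in $\Sigma$. The right-hand side of
\eqref{diff} is continuous in $t$, and therefore almost surely vanishes for all
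$t$. It follows that $X^1(t)=X^2(t)$ almost surely for each $t$, and that
$\Div f=g$ a.e.\ in $\Omega\times(0,T)$. If $\gamma$ is single-valued, then $f=0$,
and hence $g=0$.

In particular, the first component of any solution is a modification of the
continuous process constructed in Section~\ref{sec:ex} from the same data. So
\eqref{dep} is the estimate \eqref{deplim}, and Theorem~\ref{th2} is proved.

\section{Well-posedness with multiplicative noise}
\label{sec:mult}

\subsection{Existence}

As in \cite{MSdiv}, we use an exponential weight. Consider the Hilbert space of
progressively measurable $Y\in L^2(\Omega\times(0,T);H)$, with the norm
\[
  \norm{Y}_\alpha^2:=\E\int_0^Te^{-\alpha t}\norm{Y(t)}^2\,dt,\qquad
  \alpha>C_0L_B^2.
\]
Let $\Gamma Y$ be the first component of a regular solution with data
$(X_0,B(\cdot,Y))$. It is well defined by Theorems~\ref{th1} and~\ref{th2}. By
\eqref{dep} and \eqref{B},
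\[
  \norm{\Gamma Y-\Gamma Y'}_\alpha^2
  \le C_0L_B^2\int_0^Te^{-\alpha t}\int_0^t\E\norm{Y(s)-Y'(s)}^2\,ds\,dt
  \le\frac{C_0L_B^2}{\alpha}\norm{Y-Y'}_\alpha^2.
\]
Thus $\Gamma$ has a fixed point $Y$. If $(X,\eta,\xi)$ is a regular solution with
data $(X_0,B(\cdot,Y))$, then $B(\cdot,X)=B(\cdot,Y)$ a.e.\ in
$\Omega\times(0,T)$, so $(X,\eta,\xi)$ solves \eqref{eq}--\eqref{bc}. This proves
Theorem~\ref{th3}.

\subsection{Continuous dependence on the initial datum}

Given two solutions, apply Theorem~\ref{th2} with $G^i=B(\cdot,X^i)$. For the
continuous modifications, the function
$\phi(t):=\E\sup_{s\le t}\norm{X^1(s)-X^2(s)}^2$ is bounded and satisfies
\[
  \phi(t)\le C_0\,\E\norm{X_0^1-X_0^2}^2+C_0L_B^2\int_0^t\phi(s)\,ds.
\]
Gronwall's lemma gives \eqref{depm}. If $X_0^1=X_0^2$, then $X^1=X^2$, so
$G^1=G^2$ and the uniqueness statements of Theorem~\ref{th2} apply. This proves
Theorem~\ref{th4}.

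\appendix
\section{An integration-by-parts inequality}
\label{app}

\begin{proof}[Proof of Lemma~\ref{key}]
Extend $u$, $f$ and $g$ by zero to negative times. For $h>0$ set
\[
  f_h(s):=\frac1h\int_{s-h}^sf\,dr,\qquad g_h(s):=\frac1h\int_{s-h}^sg\,dr.
\]
By \eqref{det}, for a.e.\ $s\in(0,T)$ and all $\varphi\in C_c^\infty(D)$,
\begin{equation}
  \label{step}
  \int_D\frac{u(s)-u(s-h)}h\,\varphi
  +\int_D\big(f_h(s)\cdot\nabla\varphi+g_h(s)\varphi\big)=0.
\end{equation}
Choose $\varphi_i\in C_c^\infty(D)$ with $\varphi_i\to u(s)$ in $V$ and a.e.\ in
$D$. The functions $\theta(\varphi_i)$ belong to $C_c^\infty(D)$, are uniformly
bounded, and converge a.e.\ to $\theta(u(s))$. Their gradients converge to
$\theta'(u(s))\nabla u(s)$ in $L^p(D)^d$. Hence \eqref{step} also holds for
$\varphi=\theta(u(s))$.

Since $\Theta$ is convex,
\[
  \Theta(u(s))-\Theta(u(s-h))\le\big(u(s)-u(s-h)\big)\,\theta(u(s)).
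\]
Insert this in \eqref{step} and integrate over $s\in(0,t)$. Writing
$\Psi(s):=\int_D\Theta(u(s))$, which is integrable and vanishes for $s<0$, we
obtain
\[
  \frac1h\int_{t-h}^t\Psi(s)\,ds
  +\int_0^t\!\!\int_D\big(\theta'(u)\,f_h\cdot\nabla u+g_h\,\theta(u)\big)\le0.
\]
As $h\to0$, we have $f_h\to f$ in $L^q(Q)^d$ and $g_h\to g$ in $L^1(Q)$, while
$\theta(u)$ and $\theta'(u)$ are bounded. So \eqref{ineq} holds at every Lebesgue
point of $\Psi$. If $u\in C([0,T];L^1(D))$, then $\Psi$ is continuous because
$\Theta$ is Lipschitz, and \eqref{ineq} holds for every $t$.
\end{proof}

\begin{rmk}
The equation is averaged only in time, so no commutator in space arises. The
smoothing in \cite[Appendix~A]{S} uses the identity
$\nabla(I-\delta\Delta)^{-1}v=(I-\delta\Delta)^{-1}\nabla v$, which fails for the
Dirichlet Laplacian. Indeed, if $D=(0,1)$ and $v\in C_c^\infty(D)$ is nonnegative
and nonzero, the left-hand side is positive at $x=0$ by Hopf's lemma, while the
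right-hand side vanishes there. The proof above does not depend on that step.
\end{rmk}

\end{document}
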